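\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\F{\mathcal{F}}
\def\cE{\mathcal{E}}\def\cL{\mathcal{L}}\def\bb{\mathbf{b}}
\def\div{{\rm div}}\def\Law{{\rm Law}}\def\eps{\varepsilon}
\def\dt{\Delta t}\def\jx{\langle\xi\rangle}

\begin{document}

\title{Uniform-in-time convergence of the Finite Volume Method for stochastic scalar conservation laws, and approximation of the invariant measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
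\maketitle

\begin{abstract} We consider periodic first-order scalar conservation laws with additive noise and a non-degenerate flux of polynomial growth, in any dimension. We show that the explicit monotone Finite Volume method on unstructured meshes, with a conservative cut-off of large values, converges uniformly in time, and that its invariant measure converges to that of the equation. The error is bounded by a power of $1/|\log h|$ in general. The error in law is bounded by a power of $h$ when the noise is non-degenerate. An example for the Burgers equation shows that the logarithm cannot be avoided.
\end{abstract}

{\bf Keywords:} Finite Volume Method, stochastic conservation law, invariant measure, averaging lemma

{\bf MSC Number:} 65M08 (35L65 35R60 37L40 60H35 65M15)

\tableofcontents

\section{Introduction}

\textbf{Stochastic first-order scalar conservation law.} Our subject is the simulation, over arbitrarily long times, of the problem
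\begin{equation}\label{scl}
du+\div(A(u))\,dt=dW,\qquad W(x,t)=\sum_{k\ge1}g_k(x)\beta_k(t),\qquad x\in\T^N=\R^N/\Z^N .
\end{equation}
The $\beta_k$ are independent Brownian motions for a filtration $(\F_t)$, and
\begin{equation}\label{noise}
\int_{\T^N}g_k\,dx=0,\qquad \sum_k\|g_k\|_{H^r}^2<\infty\quad\mbox{for some }r>\frac N2+2 .
\end{equation}
The mean of $u$ is conserved, and we take it equal to zero. In this model of turbulence the noise injects energy, the shocks dissipate it, and one wants to compute the resulting statistical equilibrium. A noise depending on $u$ would not in general preserve the mean, which is why we work with additive noise.

Hypothesis \eqref{noise} allows a single coefficient $g_1$. We call the noise \emph{non-degenerate} if, for some integer $r_0$, there is a bounded linear map $\phi\mapsto(\theta_k)$ from $\{\phi\in C^{r_0};\int\phi=0\}$ to $\ell^2$ such that
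\begin{equation}\label{ND}
\phi=\sum_k\theta_kg_k .
\end{equation}
This holds when all the non-zero Fourier modes are forced, with amplitudes bounded below by a power of the frequency.
\medskip

\textbf{Non-degenerate flux.} Let $A\in C^2(\R;\R^N)$, $a=A'$, and $|\nu|_\lambda=\max_{|\xi|\le\lambda}|\nu\cdot a'(\xi)|$ for $\nu\in\R^N$. We assume that there are $D\ge1$, $\alpha\in(0,1]$ and $C$ such that
\begin{gather}
|a'(\xi)|\le C(1+|\xi|)^{D-1},\label{growth}\\
\big|\{\xi\in[-\lambda,\lambda];\ |\nu\cdot a(\xi)-\tau|\le\eps\lambda|\nu|_\lambda\}\big|\le C\eps^\alpha\lambda,\label{H}
\end{gather}
for all $\xi,\tau\in\R$, $\lambda\ge1$, $\nu\ne0$, $\eps>0$. Condition \eqref{H} is a scale-invariant form of the condition of Lions, Perthame and Tadmor \cite{LPT}. It is stable under $A\mapsto A(c+\cdot)$, so the choice of a zero mean is no restriction.

Every polynomial flux such that $\nu\cdot A$ is affine for no $\nu\neq0$ satisfies \eqref{H}. Indeed, if $P(\xi)=\nu\cdot a(\lambda\xi)-\tau$ has degree at most $D$ and $E\subset[-1,1]$, the inequalities of Markov and Remez give $\lambda|\nu|_\lambda\le D^2(8/|E|)^D\sup_E|P|$. The multi-dimensional Burgers flux $(u^2/2,\dots,u^{N+1}/(N+1))$ is an example.
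\medskip

\textbf{Numerical approximation.} On bounded time intervals, the convergence of monotone schemes for stochastic first-order laws has been established
\begin{itemize}
\item in dimension one \cite{KR}, with a rate for a semi-discrete scheme \cite{KMV};
\item in any dimension, when $\dt/h\to0$, by Bauzet, Charrier and Gallou\"et \cite{BCG};
\item in any dimension, under the usual CFL condition, by Dotti and Vovelle \cite{DoVo}, for a Lipschitz flux and a compactly supported multiplicative noise.
\end{itemize}
These results give no information on large times. For the \emph{viscous} equation in dimension one, Boyaval, Martel and Reygner \cite{BMR} proved that the numerical invariant measures converge when $\dt\to0$ and then $h\to0$. Their estimates rest on the positive viscosity. We know of no such result for the first-order equation, even for the Burgers flux.

The invariant measure of \eqref{scl} itself was constructed in \cite{EKMS} for the Burgers equation; see \cite{BK} for a logarithmic rate of mixing. In any dimension, Debussche and Vovelle \cite{DV15} obtained existence for sub-cubic fluxes and uniqueness for sub-quadratic fluxes; see also \cite{CP}. This does not cover \eqref{growth}--\eqref{H}, so we derive the ergodic properties that we need from the scheme.
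\medskip

\textbf{Results.} We study the explicit scheme of \cite{DoVo}, followed at each step by a conservative limiter that keeps the values in $[-R,R]$, where $R\to\infty$ as $h\to0$. Some device of this kind is needed with a fixed time step, since the wave speeds are unbounded (compare \cite{MSH,BIK}). For bounded data, the probability that the limiter acts at a given step is smaller than any power of $h$. Let $v^n$ be the numerical solution at time $t_n$, and let $d_1$ be the Wasserstein distance on $L^1(\T^N)$. We prove the following.
\begin{itemize}
\item The scheme and the equation have unique invariant measures $\mu_\delta$ and $\mu$. For data with a small amount of fractional regularity,
$$\sup_{n\ge0}\E\|v^n-u(t_n)\|_{L^1}+d_1(\mu_\delta,\mu)\le C|\log h|^{-\kappa}\qquad\mbox{(Theorem~\ref{th:main})}.$$
\item If the noise is non-degenerate, the scheme mixes at a polynomial rate independent of the mesh, and $d_1(\mu_\delta,\mu)\le Ch^\kappa$ (Theorem~\ref{th:alg}).
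\item For the Burgers equation with a degenerate noise, a monotone scheme can have $d_1(\mu_\delta,\mu)\ge c/|\log h|$ (Theorem~\ref{th:lower}), although its error on bounded time intervals is a power of $h$.
\end{itemize}
The exponents $\kappa>0$ are small, and we have not optimized them.
\medskip

\textbf{Kinetic formulation.} The obvious source of dissipation in the scheme is the numerical viscosity, and it vanishes with $h$. The main step, Proposition~\ref{prop:lyap}, is a Lyapunov inequality that uses the non-linearity instead and is uniform in the mesh. It is a discrete averaging lemma, written as the evolution of a quadratic form in the kinetic function. Averaging lemmas were applied to \eqref{scl} in \cite{DV15}, following \cite{BD}. Quadratic functionals appear in \cite{GP,JLT}, and the correction of an entropy by such a functional is familiar from hypocoercivity \cite{DMS}.

Two features of our form matter. It is adapted, at each amplitude, to the shape of the curve $a$, which permits any polynomial growth. It also enters with a negative sign, so that one time step reduces to a single convex entropy inequality.
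\medskip

\textbf{Plan of the paper.} Section~\ref{sec:sol} recalls the notion of solution, and Section~\ref{sec:scheme} describes the scheme. Its kinetic formulation is given in Section~\ref{sec:kin} and the energy estimates in Section~\ref{sec:energy}. Section~\ref{sec:comp} bounds the error on finite time intervals. The three theorems are stated and proved in Section~\ref{sec:cv}.

\section{Solutions}\label{sec:sol}

Hypotheses \eqref{noise}, \eqref{growth} and \eqref{H} are in force throughout. The positive constants $C,c,\kappa$ may change from line to line. They depend on $N$, $A$, $(g_k)$, the numbers $C_0,\gamma$ of Section~\ref{sec:scheme} and the integrability exponent at hand. They never depend on $h$, $\dt$, the time or the initial datum.

We write $\|\cdot\|_p$ for the norm of $L^p(\T^N)$, $(\cdot,\cdot)$ for the product of $L^2(\T^N)$, and $L^1_0$ for the integrable functions of mean zero. We set $\jx=1+|\xi|$, $\sigma=\alpha/24$, and
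\begin{gather*}
f_w(x,\xi)=\mathbf 1_{w(x)>\xi},\qquad \chi_w=f_w-\mathbf 1_{0>\xi},\\
\omega(w,\ell)=\sup_{|y|\le\ell}\|w(\cdot+y)-w\|_1,\qquad [w]_p=\iint\frac{|w(x)-w(y)|^{p+1}}{|x-y|^{N+\sigma}}\,dx\,dy .
\end{gather*}
Let $X=W^{\sigma/3,3}\cap L^1_0$, with norm $\|w\|_X=[w]_2^{1/3}$. For $w\in L^1_0$ we have the standard bounds
\begin{equation}\label{sob}
\|w\|_{p+1}^{p+1}\le C[w]_p,\qquad \omega(w,\ell)\le C\ell^{\sigma/3}\|w\|_X .
\end{equation}

\begin{theorem}[\cite{DV10,DV15,DoVo18}]\label{th:wp} For $u_0\in L^1_0$, Equation \eqref{scl} has a unique kinetic solution. It is a Markov process with continuous paths in $L^1_0$. For two solutions, $t\mapsto\|u(t)-u'(t)\|_1$ is almost surely non-increasing. If $u_0$ is bounded, then $\E\sup_{t\le T}\|u(t)\|_p^p<\infty$ for all $p,T<\infty$, and there is a random measure $m\ge0$, finite on $\T^N\times[0,T]\times\R$, such that, weakly,
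\begin{equation}\label{kin}
\partial_tf_u+a(\xi)\cdot\nabla_xf_u=\delta_{u=\xi}\,\partial_tW+\partial_\xi\Big(m-\frac12\sum_kg_k^2\,\delta_{u=\xi}\Big).
\end{equation}
\end{theorem}

As in \cite{Kim,DV15}, we remove the noise by a shift. To a function $Y(x)$ we associate the divergence-free vector field on $\T^N\times\R$
$$\bb_Y(x,\xi)=\big(a(\xi+Y(x)),\,-a(\xi+Y(x))\cdot\nabla Y(x)\big).$$

\begin{lemma}[Pathwise entropy inequality]\label{lem:path} Let $z=u-W$. Almost surely, for all $t_1\le t_2$ and all smooth $\Psi(t,x,\xi)$, convex in $\xi$, such that $\varphi=\partial_\xi\Psi$ equals $\pm1$ for $\pm\xi$ large,
$$\Big[\int\Psi(t,x,z)\,dx\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\Big(\int\partial_t\Psi(t,x,z)\,dx+\iint f_z\,\bb_{W(t)}\cdot\nabla_{x,\xi}\varphi\,dx\,d\xi\Big)dt .$$
\end{lemma}

\textbf{Proof of Lemma~\ref{lem:path}.} Suppose first that $u_0$ is bounded and that $\varphi$ is any smooth compactly supported function. Put $\tilde\varphi=\varphi(t,x,\xi-W(x,t))$. Mollify \eqref{kin} in $(x,\xi)$, apply It\^o's product rule with $\tilde\varphi$, integrate, and remove the mollification.

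The two stochastic integrals are $\pm\sum_k\iint g_k\tilde\varphi(u)\,dx\,d\beta_k$, and they cancel. The two It\^o corrections and the covariation are $\sum_k\iint g_k^2\partial_\xi\tilde\varphi(u)\,dx\,dt$ times $\frac12$, $\frac12$ and $-1$, and they cancel too. There remain the terms in $\partial_t\varphi$ and $\bb_W\cdot\nabla\varphi$, and $-\int\partial_\xi\tilde\varphi\,dm$. By separability this identity holds almost surely for all $\varphi$.

A cut-off in $\xi$ extends it to the $\varphi$ of the statement, since $m$ is finite and $u$ has all moments. The term in $m$ is then non-positive. The inequality passes to data in $L^1_0$ by contraction. \qed

\section{The finite volume scheme}\label{sec:scheme}

Fix $C_0\ge1$ and $0<\gamma\le\sigma/(24(D+4))$. A \emph{discretization} $\delta$ consists of a mesh, a level $R$, numerical fluxes and a time step, subject to the following conditions.

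\paragraph{Mesh} The torus is divided into finitely many connected polyhedral cells $K$. The flat face shared by $K$ and a neighbour $L$ is $K|L$, and $n_{K,L}$ is its unit normal, pointing out of $K$. Sums over $L$ run over the neighbours of $K$. For some $h\le1/2$,
$$\mathrm{diam}(K)\le h,\qquad h^N\le C_0|K|,\qquad h|\partial K|\le C_0|K| .$$
Let $P_h$ be the projection on piecewise constant functions, given by cell averages. Since $|K\setminus(K+y)|\le|y||\partial K|$, a piecewise constant $w$ satisfies
\begin{equation}\label{transl}
\|w(\cdot+y)-w\|_p^p\le C|y|h^{-1}\|w\|_p^p,\qquad p=1,2 .
\end{equation}

\paragraph{Scheme} Let $h^{-\gamma}\le R\le C_0h^{-\gamma}$ and $1\le L_R\le C_0R^D$. The numerical fluxes $A_{K\to L}(v,w)$ are defined on $[-R,R]^2$. They are
\begin{itemize}
\item monotone: non-decreasing in $v$ and non-increasing in $w$;
\item Lipschitz continuous in each variable, with constant $|K|L|\,L_R$;
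\item consistent: $A_{K\to L}(v,v)=|K|L|\,A(v)\cdot n_{K,L}$;
\item conservative: $A_{K\to L}(v,w)=-A_{L\to K}(w,v)$.
\end{itemize}
The time step satisfies the CFL condition
\begin{equation}\label{CFL}
4L_R\,\dt\,|\partial K|\le|K|\quad\mbox{for all }K .
\end{equation}
In particular $L_R\dt\le h/4$. We set $t_n=n\dt$. The deterministic step is
$$(Sv)_K=v_K-\frac{\dt}{|K|}\sum_LA_{K\to L}(v_K,v_L).$$
On piecewise constant functions with values in $[-R,R]$, the map $S$ preserves the order, the mean and the constants. Hence it is an $L^1$-contraction \cite{CT}, and it decreases $\int\eta(v)\,dx$ for every convex $\eta$.

Let $V_\delta$ be the set of piecewise constant $v\in L^1_0$ with $|v|\le R$, and let $T_R$ be the truncation to $[-R,R]$. For a piecewise constant $w\in L_0^1$, the limiter is
$$\Pi w=T_R(w+s)\in V_\delta,\qquad\mbox{where }s\in\R\mbox{ is such that }\int T_R(w+s)\,dx=0 .$$
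The result does not depend on the choice of $s$, and $\Pi w=w$ if $|w|\le R$. The scheme is
\begin{equation}\label{scheme}
v^0=\Pi P_hu_0,\qquad v^{n+1}=\Pi w^n,\qquad w^n=Sv^n+P_h\big(W(t_{n+1})-W(t_n)\big).
\end{equation}
It defines a Markov chain on the compact set $V_\delta$. We denote by $r^n=v^{n+1}-w^n$ the correction made by the limiter.

For $C_0$ large, Cartesian meshes with Godunov fluxes provide discretizations for every $h$. We use them whenever we deduce a property of \eqref{scl} from the scheme.

\begin{lemma}[Limiter]\label{lem:lim} The map $\Pi$ is an $L^1$-contraction. If $\eta$ is smooth, even and convex, and $\eta'$ is convex on $\R_+$, then
\begin{equation}\label{lim}
\int\eta(\Pi w)\,dx+\frac14\eta'(R)\|w-\Pi w\|_1\le\int\eta(w)\,dx .
\end{equation}
\end{lemma}

\textbf{Proof of Lemma~\ref{lem:lim}.} Let $w,w'$ have shifts $s\le s'$. Then $\Pi w-\Pi w'\le(w-w')^+$. The norm of an element of $L^1_0$ is twice the integral of its positive part, so $\Pi$ is a contraction.

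Put $v=\Pi w$ and $e=w+s-v$. Then $\int e=s$, so $\|w-v\|_1\le2\|e\|_1$. Moreover $v=R\,\mathrm{sgn}(e)$ wherever $e\ne0$. Since $\int v^\pm\le R/2$ and $|\eta'(v)|\le\eta'(R)|v|/R$, we have $|\int\eta'(v)|\le\eta'(R)/2$. Therefore
$$\int\eta(w)-\eta(v)\ge\int\eta'(v)(e-s)\ge\eta'(R)\|e\|_1-\tfrac12\eta'(R)|s|\ge\tfrac12\eta'(R)\|e\|_1 .\qquad\qed$$

\section{The kinetic formulation of the finite volume scheme}\label{sec:kin}

In this section $v$ is piecewise constant and $|v|\le R$. The dissipation of a convex entropy $\eta$ is
$$\cE_\eta(v)=\frac1\dt\int\eta(v)-\eta(Sv)\,dx\ge0 .$$
We write $\cE(v)$ when $\eta(w)=w^2$. For $0<|\xi|\le R$, let $w^\xi=\max(w,\xi)$ if $\xi>0$ and $w^\xi=\min(w,\xi)$ if $\xi<0$. Put
$$\eta_\xi(w)=|w^\xi-\xi|^2,\qquad \cE_\xi=\cE_{\eta_\xi},\qquad E_\xi=\{x;\ v^\xi(x)\ne\xi\}.$$
Since $w^2-\eta_\xi(w)$ is convex, $\cE_\xi\le\cE$. Finally, let
$$d_{KL}(v)=A_{K\to L}(v_K,v_L)-A_{K\to L}(v_K,v_K).$$
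The next lemma is a version of the weak $BV$ estimate of \cite{EGH,DoVo}.

\begin{lemma}[Weak derivative estimates]\label{lem:wbv} We have
\begin{gather}
h\sum_{K,L}|d_{KL}(v)|\le C\big(hL_R\cE(v)\big)^{1/2},\qquad h\sum_{K,L}|d_{KL}(v^\xi)|\le C\big(hL_R\cE_\xi(v)|E_\xi|\big)^{1/2},\label{wbv}\\
\|Sv-v\|_1\le C\dt\big(L_R\cE(v)/h\big)^{1/2}\le C\big(h\cE(v)\big)^{1/2}.\label{wbvt}
\end{gather}
Moreover, $\cE(v)=0$ only if $v$ is constant.
\end{lemma}

\textbf{Proof of Lemma~\ref{lem:wbv}.} Orient each face so that $v_K\le v_L$. On $[v_K,v_L]$ consider
$$q(\xi)=A_{K\to L}(\xi,\xi)-A_{K\to L}(v_K,v_L).$$
This function is non-negative, and Lipschitz with constant $l=|K|L|L_R$. Its end values $|d_{KL}|$ and $|d_{LK}|$ are at most $l(v_L-v_K)$. Hence $\int q\ge(d_{KL}^2+d_{LK}^2)/(4l)$.

The sum over the faces of $\int_{v_K}^{v_L}A_{K\to L}(\xi,\xi)d\xi$ is zero, because $\sum_L|K|L|n_{K,L}=0$. Consequently,
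$$(v,v-Sv)=\dt\sum_{\rm faces}\int q\ \ge\ \frac{\dt}{4L_R}\Sigma,\qquad \Sigma:=\sum_{K,L}\frac{d_{KL}^2}{|K|L|}.$$
On the other hand $|K|(Sv-v)_K=-\dt\sum_Ld_{KL}$. The Cauchy--Schwarz inequality and \eqref{CFL} give $\|Sv-v\|_2^2\le\dt\,\Sigma/(4L_R)$. Since $\dt\,\cE=2(v,v-Sv)-\|Sv-v\|_2^2$, we obtain
$$\cE(v)\ge\sum_{\rm faces}\int q\ge\frac{\Sigma}{4L_R}.$$
As $\sum_{K,L}|K|L|\le C/h$, the first bound in \eqref{wbv} and \eqref{wbvt} follow. If $\cE(v)=0$, then $A\cdot n_{K,L}$ is constant on each $[v_K,v_L]$, and \eqref{H} forces $v_K=v_L$.

Since $S$ preserves the order and the constants,
\begin{equation}\label{CM}
|(Sv)^\xi-\xi|\le|S(v^\xi)-\xi|=\mathrm{sgn}(\xi)\big(S(v^\xi)-\xi\big).
\end{equation}
With the conservation of the mean, this gives $\cE(v^\xi)\le\cE_\xi(v)$. Besides, $d_{KL}(v^\xi)=0$ unless $K$ or $L$ lies in $E_\xi$, and the faces of these cells have total area at most $C|E_\xi|/h$. This proves the second bound in \eqref{wbv}. \qed

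\begin{proposition}[Approximate kinetic inequality]\label{prop:kin} Let $\Psi(x,\xi)$ be $C^2$ and convex in $\xi$. Let $\varphi=\partial_\xi\Psi$ and $\partial_\xi\varphi$ be $C^1$ in $x$. Then
\begin{multline*}
\frac1\dt\int\Psi(x,Sv)-\Psi(x,v)\,dx\le\iint\chi_v\,a(\xi)\cdot\nabla_x\varphi\,dx\,d\xi\\
+C(hL_R)^{1/2}\Big[\|\nabla_x\varphi(\cdot,0)\|_\infty\,\cE(v)^{1/2}+\int_{-R}^R\|\nabla_x\partial_\xi\varphi(\cdot,\xi)\|_\infty\big(\cE_\xi(v)|E_\xi|\big)^{1/2}d\xi\Big].
\end{multline*}
\end{proposition}

\textbf{Proof of Proposition~\ref{prop:kin}.} Let $\phi\in C^1(\T^N)$ have averages $\phi_K$ on cells and $\phi_{K|L}$ on faces. Conservativity and the Stokes formula give
\begin{equation}\label{cons}
\frac1\dt\int\phi\,(Sw-w)\,dx=\int A(w)\cdot\nabla\phi\,dx+\sum_{K,L}d_{KL}(w)(\phi_{K|L}-\phi_K),
\end{equation}
and $|\phi_{K|L}-\phi_K|\le h\|\nabla\phi\|_\infty$. Now write
$$\Psi(x,w)=\Psi(x,0)+\varphi(x,0)w+\int_{-R}^R\partial_\xi\varphi(x,\xi)\,|w^\xi-\xi|\,d\xi .$$
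For the linear term, use \eqref{cons} with $w=v$ and $\phi=\varphi(\cdot,0)$. Under the integral, use \eqref{CM}, then \eqref{cons} with $w=v^\xi$ and $\phi=\partial_\xi\varphi(\cdot,\xi)\ge0$. After an integration by parts in $\xi$, the terms containing $A$ add up to $\iint\chi_va\cdot\nabla_x\varphi$. The other terms are bounded by \eqref{wbv}. \qed

\section{Energy estimates}\label{sec:energy}

\subsection{Notations}

Fix an even integer $p\ge2$ and a parameter $M\ge1$. Let $\zeta$ be smooth, even, non-increasing on $\R_+$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

\emph{Amplitudes.} Let $\lambda$ run over the powers of two in $[1,4R]$. Set $\psi_1=\zeta$, and $\psi_\lambda(\xi)=\zeta(\xi/\lambda)-\zeta(2\xi/\lambda)$ for $\lambda\geq2$. These functions are non-negative and add up to $1$ on $[-R,R]$. On the support $I_\lambda$ of $\psi_\lambda$ we have $\lambda/4\le\jx$ and $|\xi|\le\lambda$.

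\emph{Frequencies.} By \eqref{H}, $|\cdot|_\lambda$ is a norm, and $c|\nu|\le|\nu|_1\le|\nu|_\lambda\le CR^D|\nu|$. John's theorem provides a symmetric positive matrix $B_\lambda$ such that
\begin{equation}\label{John}
|\nu|\le|B_\lambda\nu|,\qquad c|\nu|_\lambda\le|B_\lambda\nu|\le C|\nu|_\lambda .
\end{equation}
Choose an integer $J$ with $h^{-2}\max_\lambda\|B_\lambda\|\le2^J\le CR^Dh^{-2}$, and let $\vartheta(\nu)=\zeta(|\nu|/2)-\zeta(|\nu|)$. For $0\le j\le J$, let $\Delta_j$ be the Fourier multiplier on $\T^N$ with symbol $\vartheta(2^{-j}B_\lambda\nu)\ge0$, $\nu\in\Z^N$.

\emph{The quadratic form.} For $\chi\in L^2(\T^N\times[-R,R])$, set
\begin{gather*}
\tau_j=M\lambda^{-1}2^{-23j/24},\qquad \rho_s(x)=\int\chi(x+sa(\xi),\xi)\psi_\lambda(\xi)\,d\xi,\\
Q(\chi)=\sum_\lambda\lambda^{p-1}\sum_{j=0}^J2^{j\sigma}\int_0^{\tau_j}\Big(1-\frac s{\tau_j}\Big)(\Delta_j\rho_s,\rho_s)\,ds .
\end{gather*}
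Here $\Delta_j$, $\tau_j$ and $\rho_s$ depend on $\lambda$. The form $Q$ is non-negative. Its gradient at $\chi=\chi_v$ is $\varphi_v=\sum_\lambda\lambda^{p-1}\varphi_\lambda$, where
$$\varphi_\lambda(x,\xi)=2\psi_\lambda(\xi)\sum_j2^{j\sigma}\int_0^{\tau_j}\Big(1-\frac s{\tau_j}\Big)(\Delta_j\rho_s)(x-sa(\xi))\,ds .$$
With $\eta(\xi)=1+\xi^2+\xi^p$ and a large constant $C_1$, the Lyapunov functional is
$$\cL(v)=C_1M^2\int\eta(v)\,dx-Q(\chi_v).$$

\subsection{Lyapunov inequality and uniform bounds}

\begin{lemma}[Discrete averaging lemma]\label{lem:Q} For $v\in V_\delta$, with constants independent of $M$,
\begin{gather}
Q(\chi_v)\le CM(1+\|v\|_p^p),\qquad|\varphi_v|\le CMR^{p-1},\qquad|\partial_\xi\varphi_v|\le CM^2\jx^{p-2},\label{Q1}\\
|\nabla_x\varphi_v(x,0)|\le CM^22^{J/8},\qquad|\nabla_x\partial_\xi\varphi_v|\le CM^22^{J/8}\jx^{p-2},\label{Q2}\\
\iint\chi_v\,a\cdot\nabla_x\varphi_v\ge c[v]_p-CM^{-\alpha}(1+\|v\|_{p+1}^{p+1})-Ch^{1/4}(1+\|v\|_p^p).\label{Q3}
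\end{gather}
\end{lemma}

\begin{proposition}[Lyapunov inequality]\label{prop:lyap} Let $G^2=\sum_k\|g_k\|_\infty^2$. There are constants $C_1$ and $M_0$ such that, for $M\ge M_0$, we have $cM^2(1+\|v\|_p^p)\le\cL(v)\le CM^2(1+\|v\|_p^p)$ on $V_\delta$, and
\begin{multline}\label{lyap}
\E[\cL(v^{n+1})|\F_{t_n}]-\cL(v^n)+c\,\dt\,[v^n]_p\\
\le C\dt\Big(M^{-\alpha}+(M^4h^{1/4}+M^2G^2)(1+\|v^n\|_p^p)\Big).
\end{multline}
\end{proposition}

\begin{corollary}[Uniform bounds]\label{cor:bounds} Put $Z(v)=\|v\|_X+\cE(v)^{1/2}$. For every $v^0\in V_\delta$ and every even $p$,
\begin{gather}
\E\|v^n\|_p^p\le C\big(1+\min(t_n^{-p},\|v^0\|_p^p)\big),\label{mom}\\
\E\sum_{n<m}\Big(\dt\,Z(v^n)^2+R\|r^n\|_1\Big)\le C(1+t_m+\|v^0\|_2^2),\label{reg}\\
\P(r^n\ne0)\le C_qh^q\quad\mbox{for all }q,\mbox{ if }t_n\ge1.\label{rare}
\end{gather}
The bound \eqref{rare} holds for all $n$ if $v^0$ is bounded independently of $h$. Without noise, \eqref{reg} still holds, and
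\begin{equation}\label{decay}
\|S^mv^0\|_1\le C(1+\|v^0\|_2)\,t_m^{-\alpha/9}\qquad\mbox{for }1\le t_m\le h^{-1/10}.
\end{equation}
\end{corollary}

\subsection{Proof of Lemma~\ref{lem:Q}, Proposition~\ref{prop:lyap}, Corollary~\ref{cor:bounds}}

\textbf{Proof of Lemma~\ref{lem:Q}.} We use repeatedly the bounds
$$|\rho_s|\le2\lambda,\qquad\|\rho_s\|_2^2\le2\lambda\int_{I_\lambda}|E_\xi|\,d\xi,\qquad\int_{-R}^R\jx^{q-1}|E_\xi|\,d\xi\le C(1+\|v\|_q^q).$$
Since $\sum_j2^{j\sigma}\tau_j\le CM/\lambda$, the bound on $Q$ follows.

The operator $\Delta_j$ is the convolution over $\R^N$ with $2^{jN}(\det B_\lambda)^{-1}\check\vartheta(2^jB_\lambda^{-1}\cdot)$. It is therefore bounded on $L^\infty$, and each derivative along a vector $e$ costs a factor $C2^j|B_\lambda^{-1}e|$. By \eqref{John}, $|B_\lambda^{-1}e|\le|e|$, and for $|\xi|\le\lambda$,
$$|B_\lambda^{-1}a'(\xi)|=\sup_{\nu\ne0}\frac{|\nu\cdot a'(\xi)|}{|B_\lambda\nu|}\le C .$$
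It follows that
$$|\varphi_\lambda|\le C\lambda\sum_j2^{j\sigma}\tau_j\le CM,\qquad|\partial_\xi\varphi_\lambda|\le C\lambda\sum_j2^{j\sigma}\tau_j(\lambda^{-1}+2^j\tau_j)\le CM^2\lambda^{-1}.$$
A derivative in $x$ multiplies the $j$-th term by $C2^j$. As $\sigma+2/24\le1/8$, it multiplies the sums by at most $C2^{J/8}$. This proves \eqref{Q1} and \eqref{Q2}.

For \eqref{Q3}, observe that
$$2\iint\chi_v\psi_\lambda\,a(\xi)\cdot\nabla(\Delta_j\rho_s)(x-sa(\xi))\,dx\,d\xi=-\frac d{ds}(\Delta_j\rho_s,\rho_s).$$
An integration by parts in $s$ gives
\begin{equation}\label{ipp}
\iint\chi_v\,a\cdot\nabla_x\varphi_\lambda=\sum_j2^{j\sigma}(\Delta_j\rho_0,\rho_0)-\sum_j\frac{2^{j\sigma}}{\tau_j}\int_0^{\tau_j}(\Delta_j\rho_s,\rho_s)\,ds .
\end{equation}

\emph{The second sum in \eqref{ipp}.} We have $\hat\rho_s(\nu)=\int e^{2\pi is\nu\cdot a(\xi)}\hat\chi_v(\nu,\xi)\psi_\lambda(\xi)d\xi$. Bound $\mathbf 1_{[0,\tau]}(s)$ by $e^{1-s^2/\tau^2}$ and integrate in $s$. We obtain a Hermitian form in $\hat\chi_v\psi_\lambda$ with kernel $C\exp(-\pi^2\tau^2|\nu\cdot(a(\xi)-a(\xi'))|^2)$. By \eqref{H}, the integral of this kernel over $|\xi|\le\lambda$ is at most $C\lambda(\tau\lambda|\nu|_\lambda)^{-\alpha}$. Schur's test yields
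$$\frac1\tau\int_0^\tau|\hat\rho_s(\nu)|^2ds\le C\lambda(\tau\lambda|\nu|_\lambda)^{-\alpha}\int_{I_\lambda}|\hat\chi_v(\nu,\xi)|^2d\xi .$$
On the spectrum of $\Delta_j$ we have $\tau_j\lambda|\nu|_\lambda\ge cM2^{j/24}$, and $\sigma=\alpha/24$. Since the symbols of the $\Delta_j$ add up to at most $1$, the second sum is at most $CM^{-\alpha}\lambda\int_{I_\lambda}|E_\xi|d\xi$. With the weights $\lambda^{p-1}$, this gives the second term in \eqref{Q3}.

\emph{The first sum in \eqref{ipp}.} By \eqref{John} and the choice of $J$, it is at least $c\sum_{|\nu|\le h^{-2}}|\nu|^\sigma|\hat\rho_0(\nu)|^2$. The function $\rho_0=\Theta_\lambda(v)$, where $\Theta_\lambda(w)=\int_0^w\psi_\lambda$, is piecewise constant. Averaging \eqref{transl} over $|y|\le1/b$ gives $\sum_{|\nu|\ge b}|\hat\rho_0|^2\le C\|\rho_0\|_2^2/(bh)$. The frequencies $|\nu|>h^{-2}$ thus carry at most $Ch^{1-2\sigma}\|\rho_0\|_2^2$, and the first sum is at least
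$$c\iint\frac{|\rho_0(x)-\rho_0(y)|^2}{|x-y|^{N+\sigma}}dx\,dy-Ch^{1-2\sigma}\|\rho_0\|_2^2 .$$
With the weights $\lambda^{p-1}$, the last terms add up to at most $CRh^{1-2\sigma}(1+\|v\|_p^p)$, and $Rh^{1-2\sigma}\le Ch^{1/4}$. It remains to check that, for $|w'|\le|w|\le R$,
$$\sum_\lambda\lambda^{p-1}|\Theta_\lambda(w)-\Theta_\lambda(w')|^2\ge c|w-w'|^{p+1}.$$
The quarter of the segment $[w',w]$ adjacent to $w$ lies in $\{|w|/2\le|\xi|\le|w|\}$. It meets at most four sets $I_\lambda$, all with $\lambda\ge|w-w'|/4$. One of the corresponding $\psi_\lambda$ has integral at least $|w-w'|/16$ over it, which is enough. \qed\medskip

\textbf{Proof of Proposition~\ref{prop:lyap}.} The bounds on $\cL$ follow from \eqref{Q1} when $C_1$ is large. Put $v=v^n$, $\Lambda=C_1M^2$, and
$$\Psi(x,\xi)=\Lambda\eta(\xi)-\int_0^\xi\varphi_v(x,\xi')\,d\xi' .$$
This function is $\F_{t_n}$-measurable. Since $Q$ is convex,
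$$\cL(v^{n+1})-\cL(v)\le\int\Psi(x,v^{n+1})-\Psi(x,v)\,dx .$$
By \eqref{Q1}, we have $\frac\Lambda2\eta''\le\partial_\xi^2\Psi\le2\Lambda\eta''$ when $C_1$ is large. We follow the three stages $v\to Sv\to w^n\to v^{n+1}$ of \eqref{scheme}.

\emph{Deterministic step.} Apply Proposition~\ref{prop:kin} to $\Psi-\frac\Lambda2\eta$. By \eqref{Q2} and Young's inequality,
\begin{multline*}
\frac1\dt\int\Psi(x,Sv)-\Psi(x,v)\,dx\le-\iint\chi_va\cdot\nabla_x\varphi_v-\frac\Lambda2\cE_\eta+\cE+\int_{-R}^R\jx^{p-4}\cE_\xi\,d\xi\\
+CM^42^{J/4}hL_R\Big(1+\int_{-R}^R\jx^p|E_\xi|\,d\xi\Big).
\end{multline*}
The third and fourth terms together are the dissipation of the entropy $w^2+\int_{-R}^R\jx^{p-4}\eta_\xi(w)d\xi$. Its second derivative is at most $C\eta''$, so these terms are absorbed by $\frac\Lambda2\cE_\eta$. The last term is at most $CM^4h^{1/4}(1+\|v\|_p^p)$, because $2^{J/4}hL_RR\le CR^{1+5D/4}h^{1/2}\le Ch^{1/4}$. The first term is bounded by \eqref{Q3}.

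\emph{Noise.} At each point, $w^n-Sv$ is a centred Gaussian variable of variance at most $G^2\dt$, independent of $\F_{t_n}$. By Taylor's formula, the conditional expectation of $\int\Psi$ increases by at most $C\Lambda G^2\dt(1+\|v\|_p^p)$.

\emph{Limiter.} By \eqref{lim} and \eqref{Q1}, $\int\Psi$ changes by at most $(CMR^{p-1}-\frac\Lambda4\eta'(R))\|r^n\|_1\le0$.

We add the three contributions. For $M\ge M_0$, \eqref{sob} allows us to absorb $CM^{-\alpha}\|v\|_{p+1}^{p+1}$ into $c[v]_p$. \qed\medskip

\textbf{Proof of Corollary~\ref{cor:bounds}.} Take $M=M_0$. By \eqref{sob} and Young's inequality, the right-hand side of \eqref{lyap} can be replaced by $C\dt$, with a smaller $c$. By Jensen's inequality, $y_n=\E\cL(v^n)$ then satisfies
$$y_{n+1}\le y_n-c\,\dt\,y_n^{1+1/p}+C\dt .$$
As long as $y_n$ exceeds a suitable constant, $y_n^{-1/p}$ increases by at least $c\,\dt$ at each step. Once $y_n$ is below this constant, it stays bounded. This is \eqref{mom}.

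Summing the Lyapunov inequality for $p=2$ bounds $\E\sum\dt\|v^n\|_X^3$. By \eqref{lim} with $\eta(\xi)=\xi^2$, we also have
$$\E\|v^{n+1}\|_2^2+\dt\,\E\cE(v^n)+\tfrac R2\E\|r^n\|_1\le\E\|v^n\|_2^2+G^2\dt .$$
This gives \eqref{reg}. Next, $r^n\ne0$ implies $R^p\le\|w^n\|_\infty^p\le Ch^{-N}\|w^n\|_p^p$. So \eqref{rare} follows from \eqref{mom} with $p$ large.

Finally let $G=0$, $p=2$ and $M=M_0t_m^{1/3}$. The norms $\|S^nv^0\|_2$ and $\|S^nv^0\|_3$ are non-increasing in $n$, so the sum of \eqref{lyap} over $n<m$ gives
$$\|S^mv^0\|_3^3\le C(1+\|v^0\|_2^2)\big(t_m^{-1/3}+t_m^{-\alpha/3}+t_m^{4/3}h^{1/4}\big).$$
This implies \eqref{decay}. \qed

\section{Comparison with the exact solution}\label{sec:comp}

We compare $u$ with the scheme driven by a path $Y$, where $Y=W$ or $Y=0$. The first choice gives an error estimate, and the second describes $u$ when the noise is small. The proof is a doubling of variables in the manner of Kuznetsov \cite{Kuz,CCL}, organized around a commutator as in \cite{DL}. It uses the regularity of the numerical solution only, apart from that of the initial datum.

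\begin{proposition}[Pathwise comparison]\label{prop:comp} Let $(v^n)$ be given by \eqref{scheme} with $Y$ in place of $W$. Set $Y^n=Y(t_n)$ and
$$\Gamma=1+\sup_{t\le t_m}\big(\|W(t)\|_{C^1}+\|Y(t)\|_{C^2}\big),\qquad\eps=h\Gamma+\max_{n<m}\sup_{t_n\le t\le t_{n+1}}\|W(t)-Y^n\|_{C^1}.$$
Then, almost surely, for $m\ge1$ and $0<\ell\le1/4$,
\begin{multline*}
c\|v^m-u(t_m)\|_1\le\|v^0-u_0\|_1+\omega(u_0,\ell)+\ell+\eps+\sum_{n<m}\|r^n\|_1\\
+(R\Gamma)^{D+3}\sum_{n<m}\dt\Big(\omega(v^n,\ell)+\ell+\frac\eps\ell+\frac{(h\cE(v^n))^{1/2}}{\ell^2}\Big).
\end{multline*}
\end{proposition}

\textbf{Proof of Proposition~\ref{prop:comp}.} Let $k$ be an even mollifier on $\R^{N+1}$ at scale $\ell$. We take it supported in the ball of radius $\ell$, with $k\ge c\ell^{-N-1}$ on the ball of radius $\ell/2$. For $z,z'\in L^1(\T^N)$, put
$$j(y)=\|f_z-f_{z'}(\cdot+y)\|_{L^1(\T^N\times\R)},\qquad\mathcal J(z,z')=\int k(y)j(y)\,dy .$$
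The triangle inequality gives $j(0)\le j(y_1)+j(y_1-y_2)+j(-y_2)$. Averaging over $|y_1|,|y_2|\le\ell/4$, we get
\begin{equation}\label{three}
\|z-z'\|_1\le C\mathcal J(z,z').
\end{equation}
The functional $\mathcal J$ is symmetric, and $\mathcal J(z,z')=\int\Psi_{z'}(x,z(x))dx$, where $\Psi_{z'}$ is smooth and convex in $\xi$, with $\partial_\xi\Psi_{z'}=1-2k*f_{z'}$.

Let $z=u-W$ and $z^n=v^n-P_hY^n$, so that $z^{n+1}=Sv^n-P_hY^n+r^n$. On $[t_n,t_{n+1}]$, put $\theta=(t-t_n)/\dt$ and $F_t=(1-\theta)f_{z^n}+\theta f_{z^{n+1}}$. Lemma~\ref{lem:path}, with $\Psi=(1-\theta)\Psi_{z^n}+\theta\Psi_{z^{n+1}}$, gives
\begin{multline}\label{step}
\mathcal J(z^{n+1},z(t_{n+1}))-\mathcal J(z^n,z(t_n))\\
\le\int_{t_n}^{t_{n+1}}\Big(\frac{\mathcal J(z^{n+1},z(t))-\mathcal J(z^n,z(t))}\dt-2\iint f_{z(t)}\,\bb_{W(t)}\cdot\nabla k*F_t\Big)dt .
\end{multline}

We estimate the difference quotient at fixed $t$. Removing $r^n$ from $z^{n+1}$ changes $\mathcal J$ by at most $\|r^n\|_1$. Since $|\partial_\xi^2\Psi_{z(t)}|\le C/\ell$, replacing $P_hY^n$ by $Y^n$ in both terms then changes their difference by at most $C\ell^{-1}h\Gamma\|Sv^n-v^n\|_1$, which is controlled by \eqref{wbvt}. What remains is the left-hand side of Proposition~\ref{prop:kin} for the entropy $\Psi_{z(t)}(x,\xi-Y^n(x))$. The derivatives occurring in that proposition are $O(\Gamma/\ell^2)$.

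Write $\bb=\bb_{Y^n}$ and $F=f_{v^n-Y^n}$. After the change of variable $\xi\mapsto\xi+Y^n(x)$, the flux term of Proposition~\ref{prop:kin} is
$$-2\iint(F-f_{-Y^n})\,\bb\cdot\nabla k*f_{z(t)}=2\iint f_{z(t)}\,\div\big(k*(\bb F)\big),$$
because $\div(\bb f_{-Y^n})=0$. The integrand in \eqref{step} is thus at most
$$\frac{\|r^n\|_1}\dt+\frac{CR\Gamma}{\ell^2}\big(hL_R\cE(v^n)\big)^{1/2}+2\big\|\div(k*(\bb F))-\bb_{W(t)}\cdot\nabla k*F_t\big\|_{L^1}.$$

The function inside the last norm vanishes for $|\xi|>R+\Gamma$. For $|\xi|\le R+2\Gamma$, the quantities $|\bb|$, $|\nabla\bb|$ and $|\bb_{W(t)}|$ are at most $C(R\Gamma)^D\Gamma^2$, and $|\bb-\bb_{W(t)}|\le C(R\Gamma)^D\Gamma\eps$. We split the function into three pieces.
\begin{itemize}
\item Since $\div\,\bb=0$, the commutator $\div(k*(\bb F))-\bb\cdot\nabla k*F$ equals
$$\int\nabla k(y)\cdot\big(\bb(\cdot-y)-\bb\big)\big(F(\cdot-y)-F\big)\,dy .$$
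Its norm is at most $C(R\Gamma)^D\Gamma^2(\omega(v^n,\ell)+\Gamma\ell)$.
\item The norm of $(\bb-\bb_{W(t)})\cdot\nabla k*F$ is at most $C(R\Gamma)^{D+2}\eps/\ell$.
\item The norm of $\bb_{W(t)}\cdot\nabla k*(F-F_t)$ is at most $C(R\Gamma)^{D+2}\ell^{-1}\|F-F_t\|_{L^1}$. Here
$$\|F-F_t\|_{L^1}\le h\Gamma+\|Sv^n-v^n\|_1+\|r^n\|_1\le3\eps+C(h\cE(v^n))^{1/2},$$
since $\Pi$ is a contraction fixing $Sv^n$, so that $\|r^n\|_1\le2\|Y^{n+1}-Y^n\|_\infty\le2\eps$.
\end{itemize}
To conclude, sum \eqref{step} over $n$. Then use \eqref{three}, together with
$$\mathcal J(v^0,u_0)\le\|v^0-u_0\|_1+\omega(u_0,\ell)+\ell,\qquad\|P_hY^m-W(t_m)\|_1\le C\eps.\qquad\qed$$

\begin{corollary}[Error on bounded time intervals]\label{cor:finite} There is $q\ge1$ such that, for $u_0\in X$,
\begin{equation}\label{finite}
\E\|v^m-u(t_m)\|_1\le C(1+t_m)^q(1+\|u_0\|_X^2)\,h^\gamma .
\end{equation}
If $1\le t_m\le h^{-1/10}$, then almost surely on the event $\{\sup_{t\le t_m}\|W(t)\|_{C^1}\le h\}$,
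\begin{equation}\label{quiet}
\|u(t_m)\|_1\le C(1+\|u_0\|_X^2)\big(t_mh^\gamma+t_m^{-\alpha/9}\big).
\end{equation}
Finally, for every $u_0\in L^1_0$ and every even $p$,
\begin{equation}\label{exact}
\E\|u(t)\|_p^p\le C(1+t^{-p}),\qquad\int_1^2\E\|u(t)\|_X^2\,dt\le C .
\end{equation}
\end{corollary}

\textbf{Proof of Corollary~\ref{cor:finite}.} Take $\ell=h^{1/8}/4$. The choice of $\gamma$ ensures $R^{D+3}\ell^{\sigma/3}\le Ch^\gamma$. By \eqref{lim}, $\|v^0\|_2\le\|u_0\|_2$ and $\|v^0-u_0\|_1\le C\omega(u_0,h)+2\|u_0\|_2^2/R$.

If $Y=W$, the H\"older continuity of $W$ in time shows that all moments of $\Gamma$ and $h^{-1/3}\eps$ grow at most polynomially in $t_m$. Then \eqref{finite} follows from Proposition~\ref{prop:comp}, \eqref{sob}, \eqref{reg} and the Cauchy--Schwarz inequality. If $Y=0$, then $\Gamma\le2$ and $\eps\le3h$ on the given event. The same estimates and \eqref{decay} give \eqref{quiet}.

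The scheme and the equation are $L^1$-contractions, and $X$ is dense in $L^1_0$. So \eqref{finite} implies convergence on bounded time intervals for every $u_0\in L_0^1$. The bounds \eqref{exact} follow from \eqref{mom}, \eqref{reg} started at time $1$, and Fatou's lemma. \qed

\section{Convergence}\label{sec:cv}

Recall that $d_1(\mu,\mu')$ is the infimum of $\E\|w-w'\|_1$ over the couplings of $\mu$ and $\mu'$. It is also the supremum of $\int\Phi\,d(\mu-\mu')$ over the $1$-Lipschitz functions $\Phi$ on $L^1_0$.

\subsection{Additional estimates}

The first estimate uses periods of small noise, as in \cite{DV15,BK}.

\begin{proposition}[Synchronization]\label{prop:sync} Two solutions of \eqref{scl} with data in $L^1_0$ satisfy
$$\E\|u(t)-u'(t)\|_1\le C(\log t)^{-\kappa},\qquad t\ge2 .$$
\end{proposition}

\textbf{Proof of Proposition~\ref{prop:sync}.} We start with a small ball estimate, following \cite{KL}. With probability at least $1/2$, $(W,\nabla W)$ lies in a fixed ball of $C^{1/3}([0,1]\times\T^N)$. This ball is covered by $\exp(C\epsilon^{-3(N+1)})$ balls of radius $\epsilon$ for the uniform norm. By Anderson's inequality, none of them is more likely than the centred one. By Brownian scaling, for $1\le T\le1/h$,
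$$\P\Big(\sup_{t\le T}\|W(t)\|_{C^1}\le h\Big)\ge\pi_h:=\exp(-Ch^{-6(N+1)}).$$

Let $h$ be small, and let $T$ be a grid time in $[h^{-\gamma/2},h^{-\gamma/2}+1]$. By \eqref{exact}, there is $s\in[1,2]$ such that, with probability at least $1/2$, both $u(s)$ and $u'(s)$ have norm at most $C$ in $X$. Apply \eqref{quiet} to both solutions from time $s$, and then the contraction property. With $\kappa_0=\alpha\gamma/18$, we obtain
$$\P\big(\|u(T+2)-u'(T+2)\|_1\le Ch^{\kappa_0}\big)\ge\pi_h/2,$$
whatever the data. By the Markov property and contraction,
$$\P\big(\|u(t)-u'(t)\|_1>Ch^{\kappa_0}\big)\le(1-\pi_h/2)^{\lfloor t/(T+2)\rfloor}.$$
For $h=(\log t)^{-1/(12(N+1))}$ and $t$ large, the right-hand side is at most $1/t$. We conclude by \eqref{exact} and the Cauchy--Schwarz inequality. \qed\medskip

The second estimate uses a generalized coupling \cite{BKS}. Since the scheme is a contraction, a very weak feedback acting for a long time is enough, and its cost is small.

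\begin{proposition}[Mixing of the scheme]\label{prop:mix} Let $(v^n)$ and $(\bar v^n)$ solve the scheme with the same noise and with data in $V_\delta$. Then $\|v^n-\bar v^n\|_1\to0$ almost surely. If the noise is non-degenerate, then
$$d_1\big(\Law(v^n),\Law(\bar v^n)\big)\le Ct_n^{-\kappa},\qquad t_n\ge1 .$$
\end{proposition}

\textbf{Proof of Proposition~\ref{prop:mix}.} By Lemma~\ref{lem:wbv}, $S$ strictly decreases the $L^2$ norm on $V_\delta\setminus\{0\}$. By compactness, $S^n\to0$ uniformly on $V_\delta$. Moreover, by contraction, $\|v^n-S^nv^0\|_1$ is at most the sum of the norms of the first $n$ noise increments. So, given $\epsilon>0$, there is $n$ such that $\|v^n-\bar v^n\|_1\le\epsilon$ with a probability bounded below independently of the data. The Markov property and contraction give the first assertion.

Assume now \eqref{ND}. Let $t=t_m$ be large, and put
$$\ell=t^{-1/(4(N+r_0+2))},\qquad\epsilon=t^{-1}\log(1/\ell).$$
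Let $k_\ell$ be a mollifier on $\T^N$ at scale $\ell$. Define $\tilde v^0=\bar v^0$, $y^n=S\tilde v^n-Sv^n$, and
$$\tilde v^{n+1}=\Pi\Big(S\tilde v^n+P_h\big(W(t_{n+1})-W(t_n)-\epsilon\,\dt\,k_\ell*y^n\big)\Big).$$
As $\Pi$, $S$ and $P_h$ are contractions, $e_n=\|\tilde v^n-v^n\|_1$ satisfies
\begin{equation}\label{nudge}
e_{n+1}\le(1-\epsilon\dt)e_n+\epsilon\,\dt\,\omega(y^n,\ell).
\end{equation}
Since $\omega(y^n,\ell)\le2e_n$, we first get $e_n\le e_0/\ell$ for $n\le m$.

By \eqref{ND}, the feedback amounts to adding to $(\beta_k)$ an adapted drift whose norm in $\ell^2$ is at most $C\epsilon\,\ell^{-N-r_0-1}e_0$. By Girsanov's theorem and Pinsker's inequality, the laws of $(\tilde v^n)_{n\le m}$ and $(\bar v^n)_{n\le m}$ differ in total variation by at most
$$C\epsilon\,t^{1/2}\ell^{-N-r_0-1}e_0\le Ct^{-1/4}e_0 .$$

Next, $\omega(Sv,\ell)\le C\ell^{\sigma/3}Z(v)$ for $v\in V_\delta$. This follows from \eqref{sob} and \eqref{wbvt} if $\ell\ge h^2$, and from \eqref{transl} if $\ell\le h^2$. Hence \eqref{nudge} gives
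$$e_m\le\ell e_0+C\epsilon\,\ell^{\sigma/3}\sum_{n<m}\dt\big(Z(v^n)+Z(\tilde v^n)\big).$$
Let $\Phi$ be $1$-Lipschitz with values in $[0,1]$. We use the total variation bound twice: to replace $\bar v^m$ by $\tilde v^m$ in $\E\Phi$, and to replace $\tilde v^n$ by $\bar v^n$ in the resulting bound on $\E\min(1,e_m)$. With \eqref{reg}, we find
$$|\E\Phi(v^m)-\E\Phi(\bar v^m)|\le C(1+\|v^0\|_2^2+\|\bar v^0\|_2^2)\big(t^{-1/4}+\ell^{\sigma/3}\log(1/\ell)\big).$$
Restart from a time in $[1,2]$ and use \eqref{mom}. The bound becomes $Ct^{-\kappa}$, for all data. A general $1$-Lipschitz $\Phi$ with $\Phi(0)=0$ is truncated at the level $t^{\kappa/2}$, and the remainder is $O(t^{-\kappa/2})$ by \eqref{mom}. \qed

\subsection{Convergence, uniformly in time}

\begin{theorem}\label{th:main} Assume \eqref{noise}, \eqref{growth} and \eqref{H}, and let $\delta$ be a discretization as in Section~\ref{sec:scheme}. Equation \eqref{scl} has a unique invariant probability measure $\mu$ on $L^1_0$, and the scheme \eqref{scheme} has a unique invariant probability measure $\mu_\delta$ on $V_\delta$. There are $C,\kappa>0$, independent of $\delta$, such that, for all $u_0\in X$,
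\begin{gather}
\sup_{n\ge0}\E\|v^n-u(t_n)\|_1\le C(1+\|u_0\|_X^2)\,|\log h|^{-\kappa},\label{main1}\\
d_1(\mu_\delta,\mu)\le C|\log h|^{-\kappa}.\label{main2}
\end{gather}
For every $u_0\in L^1_0$, the left-hand side of \eqref{main1} tends to $0$ as $h\to0$.
\end{theorem}

\begin{theorem}\label{th:alg} Assume in addition that the noise is non-degenerate. There are $C,\kappa>0$, independent of $\delta$, such that
$$d_1(\mu_\delta,\mu)\le Ch^\kappa,\qquad d_1(\Law(v^n),\mu_\delta)\le Ct_n^{-\kappa}\quad(t_n\ge1),$$
for all data. Moreover, for $u_0\in X$,
$$\sup_{n\ge0}d_1\big(\Law(v^n),\Law(u(t_n))\big)\le C(1+\|u_0\|_X^2)\,h^\kappa .$$
\end{theorem}

\begin{remark}[Stationary statistics] By \eqref{mom}, \eqref{exact} and interpolation, for $t_n\geq1$ and for the invariant measures, these estimates extend to every $L^p$, $p<\infty$, with a smaller $\kappa$. The stationary moments, structure functions and Fourier energies of the scheme therefore converge. By Birkhoff's theorem and Proposition~\ref{prop:mix}, they can be computed as time averages along one numerical trajectory.
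\end{remark}

\begin{remark}[On the flux] Suppose that $\nu\cdot A$ is affine for some $\nu\in\Z^N\setminus\{0\}$, and let $W=\cos(2\pi\nu\cdot x)\beta_1$. The solution issued from $0$ solves a linear transport equation, and its norm tends to infinity in probability. By contraction there is no invariant measure. For polynomial fluxes with rational coefficients, \eqref{H} is thus necessary for Theorem~\ref{th:main} to hold for every noise.
\end{remark}

\textbf{Proof of Theorem~\ref{th:main} and Theorem~\ref{th:alg}.} By Proposition~\ref{prop:sync} and the Markov property, $\Law(u(t))$ is a Cauchy family for $d_1$, and its limit $\mu$ does not depend on $u_0$. By contraction $\mu$ is invariant, and it is then the only invariant measure. The scheme is a Feller chain on a compact set, so it has an invariant measure $\mu_\delta$. By Proposition~\ref{prop:mix}, this measure is unique and $\Law(v^n)\to\mu_\delta$.

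Put $T=2h^{-\gamma/(2q)}$, with $q$ as in \eqref{finite}. For $t_n\le T+2$, the bound \eqref{main1} follows from \eqref{finite}. Let $t_n>T+2$. By \eqref{mom} and \eqref{reg}, there is a grid time $t_m\in[t_n-T-1,t_n-T]$ such that $\E\|v^m\|_X^2\le C$. Let $\tilde u$ be the solution of \eqref{scl} starting from $v^m$ at time $t_m$. We apply \eqref{finite} and Proposition~\ref{prop:sync} conditionally on $\F_{t_m}$:
$$\E\|v^n-u(t_n)\|_1\le\E\|v^n-\tilde u(t_n)\|_1+\E\|\tilde u(t_n)-u(t_n)\|_1\le Ch^{\gamma/2}+C(\log T)^{-\kappa}.$$
This proves \eqref{main1}. Taking $u_0=0$ and $n\to\infty$ gives \eqref{main2}. The case $u_0\in L^1_0$ follows by density and contraction.

Under \eqref{ND}, Proposition~\ref{prop:mix} gives $d_1(\Law(v^n),\mu_\delta)\le Ct_n^{-\kappa}$. Letting $h\to0$ in the same proposition gives $d_1(\Law(u(t)),\mu)\le Ct^{-\kappa}$. Take $u_0=0$ and compare the two laws, by \eqref{finite}, at a grid time in $[T,T+1]$. This yields $d_1(\mu_\delta,\mu)\le C(T^{-\kappa}+h^{\gamma/2})$. The last assertion follows from \eqref{finite} when $t_n\le T$, and from the three preceding bounds when $t_n>T$. \qed

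\subsection{Optimality of the logarithmic rate}

\begin{theorem}\label{th:lower} Let $N=1$ and $A(u)=u^2/2$. There are a noise $W=g\beta$ satisfying \eqref{noise} and a sequence of discretizations, on uniform meshes with $h\to0$, such that
$$d_1(\mu_\delta,\mu)\ge\frac c{|\log h|}.$$
\end{theorem}

The left-hand side of \eqref{main1} is at least $d_1(\mu_\delta,\mu)$. Thus only the value of $\kappa$ can be improved in Theorem~\ref{th:main}.

In the example, the noise acts in two zones that are mirror images of each other, and the scheme uses different artificial viscosities in the two. This creates a slow, systematic transfer of mass. Shocks isolate the zones from each other, so that an imbalance of size $\varrho$ is corrected only after a lull of the noise lasting about $1/\varrho$.
\medskip

\textbf{Proof of Theorem~\ref{th:lower}.} Let $g$ be odd, equal to $((x-\frac16)(\frac13-x))^4$ on $[\frac16,\frac13]$ and to zero on the rest of $[0,\frac12]$. Then $g\in H^4$. The equation is invariant under $u(x)\mapsto-u(-x)$. So the solution issued from $0$ is odd, and $\mu$ is carried by odd functions.

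Let $h=1/(6I)$ with $I$ odd and large, and let $x_i=ih$, $i\in\Z/6I\Z$, be the nodes. The flux at $x_i$, between a left state $v$ and a right state $w$, is
$$H_i(v,w)=\tfrac12\max(v^+,w^-)^2+\begin{cases}2(v-w)^+&\mbox{if }I<i<2I,\\ v-w&\mbox{if }-2I<i<-I,\\0&\mbox{otherwise.}\end{cases}$$
It is monotone and consistent. We take $R=h^{-\gamma}$, $L_R=3R$ and $\dt=h/(24R)\ge h^2$.

Let $(v^n)$ be stationary with law $\mu_\delta$. We write $v(t)$ for its value at a grid time $t$, and $v_{i+1/2}$ for the value on $(x_i,x_{i+1})$. As long as the limiter is inactive, $v_{i+1/2}=(\phi_{i+1}-\phi_i)/h$, where
$$\phi_i^{n+1}=\phi_i^n-\dt\,H_i^n+\Big(\int_0^{x_i}g\Big)\big(\beta(t_{n+1})-\beta(t_n)\big),\qquad H_i^n=H_i(v^n_{i-1/2},v^n_{i+1/2}).$$
By \eqref{CFL}, this recursion is non-decreasing in $\phi^n$ among sequences with slopes in $[-R,R]$. We measure the asymmetry by
$$y_i=\phi_{-i}-\phi_i=-\int_{-x_i}^{x_i}v\,dx,\qquad\mathsf y(v)=\min_{I\le i\le2I}y_i .$$
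The function $\mathsf y$ is $1$-Lipschitz on $L^1_0$ and vanishes on odd functions. Hence $d_1(\mu_\delta,\mu)\ge\int|\mathsf y|\,d\mu_\delta$.

Let $T$ be a grid time in $[C_*|\log h|,C_*|\log h|+1]$, with $C_*$ a large constant, and let $\varrho=1/(144T)$. It suffices to prove that $\P(|\mathsf y(v(T))|\le\varrho/4)\to0$ as $h\to0$.
\smallskip

\emph{Step 1: outflow.} Let $\bar g=\int_{1/6}^{1/3}g>0$. Consider a time window of large fixed length and a given sign. Let $s'$ be the end of the window, and $s$ the first grid time at distance at least $1$ from its beginning. By \eqref{mom}, conditionally on the past of the window, the event
$$\pm\bar g\,(\beta(s')-\beta(s))\ge1+2\|v(s)\|_1+\|v(s')\|_1$$
has probability at least $1/10$. If the limiter is inactive, the balance of mass on $[\frac16,\frac13]$ reads
$$\int_{1/6}^{1/3}v(s')-v(s)\,dx=\bar g\,(\beta(s')-\beta(s))+\sum_{s\le t_n<s'}\dt\,(H_I^n-H_{2I}^n),$$
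and $H^n_I,H^n_{2I}\ge0$. The event above then implies
\begin{equation}\label{emit}
\sum_{s\le t_n<s'}\dt\,H_i^n\ge1+\|v(s)\|_1,
\end{equation}
with $i=2I$ for the sign $+$ and $i=I$ for the sign $-$.

Let $\Omega_1$ be the event that the limiter is inactive on $[0,2T]$ and that, for $i=I$ and for $i=2I$, each of $[0,T]$ and $[T,2T]$ contains times $s<s'$ satisfying \eqref{emit}. By \eqref{rare}, $\P(\Omega_1^c)=O(h^{20})$ if $C_*$ is large. In Steps 2 and 3 we work on $\Omega_1$, at grid times $t\in[T,2T]$.
\smallskip

\emph{Step 2: the end nodes.} Consider the nodes $2I\le i\le4I$, where $4I\equiv-2I$. The noise term is the same at all of them, and we subtract it. The $\phi_i$ are then non-increasing in time. Let $\underline\phi=\min(\phi_{2I}(t),\phi_{4I}(t))$, and let $s\le T$ be given by \eqref{emit} for $i=2I$. The oscillation of $\phi(s)$ is at most $\|v(s)\|_1$, so $\underline\phi\le\min_i\phi_i(s)-1$.

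With $b=1/(12T)$, the function
$$(i,t')\mapsto\underline\phi+b\,\mathrm{dist}\big(x_i,\{\tfrac13,\tfrac23\}\big)-\tfrac12b^2(t'-s)$$
solves the recursion for $2I<i<4I$. It lies below $\phi$ at time $s$, and at the two end nodes on $[s,t]$. By comparison,
$$\phi_{3I}(t)\ge\underline\phi+b/6-b^2T=\underline\phi+\varrho .$$
Suppose that $y_{2I}(t)\le\varrho$. Then $\phi_{4I}(t)\le\underline\phi+\varrho\le\phi_{3I}(t)$. A second comparison, with the constant $\phi_{4I}(t)$ on the nodes $3I\le i\le4I$, gives $\phi_{4I-1}(t)\ge\phi_{4I}(t)$. In the same way, $y_{2I}(t)\ge-\varrho$ implies $\phi_{2I+1}(t)\ge\phi_{2I}(t)$. The nodes $-I\le i\le I$ are treated identically.

Let $(i,i')$ be $(I,I+1)$ or $(2I,2I-1)$, and put $\mathsf h(\xi)=\frac12(\xi^+)^2$. We have shown that
$$H_{-i}=\mathsf h\Big(\frac{\phi_{-i}-\phi_{-i'}}h\Big)\ \mbox{ if }y_i\le\varrho,\qquad H_i\ge\mathsf h\Big(\frac{\phi_i-\phi_{i'}}h\Big),\ \mbox{ with equality if }y_i\ge-\varrho .$$
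The second argument of $\mathsf h$ exceeds the first by $(y_{i'}-y_i)/h$, and $y_i^{n+1}=y_i^n+\dt(H_i^n-H^n_{-i})$. Consequently,
\begin{equation}\label{end}
y_i^{n+1}\ge(1-\theta_n)y_i^n+\theta_ny_{i'}^n\quad\mbox{if }y_i^n\le\varrho,
\end{equation}
where $\theta_n\in[0,1]$ is $\dt/h$ times a difference quotient of $\mathsf h$. By convexity of $\mathsf h$ on $[-R,R]$, we have $\theta_n\ge H_i^n/(48R^2)$ when $|y_i^n|\le\varrho$. If instead $y_i^n>\varrho$, then $y_i^{n+1}\ge\varrho-\dt R^2\ge\varrho/2$.
\smallskip

\emph{Step 3: the interior nodes.} Let $I<i<2I$. The flux $H_{-i}$ is invariant under $(v,w)\mapsto(-w,-v)$, and $H_i=H_{-i}+|v-w|$. By monotonicity of the recursion,
\begin{equation}\label{int}
y_i^{n+1}\ge\min(y^n_{i-1},y^n_i,y^n_{i+1})+\dt\,|v^n_{i+1/2}-v^n_{i-1/2}| .
\end{equation}
Together with Step 2, this shows that $\min(\mathsf y(v^n),\varrho/2)$ is non-decreasing on $[T,2T]$.

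Since $I$ is odd, the maximum point $1/4$ of $g$ is the centre of a cell. The averages of $g$ on the two cells adjacent to $x_i$ therefore differ by at least $ch^4$. Conditionally on $\F_{t_{n-1}}$, the jump of $w^{n-1}$ at $x_i$ is then Gaussian, with standard deviation at least $ch^5$. Let $\Omega_2$ be the event that all these jumps exceed $h^{10}$ in modulus, for $I<i<2I$ and $t_n\in[T,2T]$. A union bound gives $\P(\Omega_2^c)\le CTh^2$.

Suppose that $\Omega_1\cap\Omega_2$ holds and that $\mathsf y_0=\mathsf y(v(T))$ satisfies $|\mathsf y_0|\le\varrho/4$. On $(T,2T]$, all the $y_i$ with $I\le i\le 2I$ are at least $\mathsf y_0$. By \eqref{int}, the interior ones are at least $\mathsf y_0+h^{12}$.

By Step 2, an end value $y_i$ that reaches $\mathsf y_0+h^{13}$ after time $T$ stays above this level. It does reach it. Otherwise $|y_i|\le\varrho$ on $(T,2T]$, and \eqref{emit} provides a step with $T<t_n<2T$ and $H_i^n\ge1/(2T)$. At this step $\theta_n\ge h$, and \eqref{end} gives $y_i^{n+1}\ge\mathsf y_0+h^{13}$, a contradiction. Hence $\mathsf y(v(2T))\ge\mathsf y_0+h^{13}$.
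\smallskip

\emph{Step 4: conclusion.} Let $\Upsilon$ be the truncation of $\mathsf y$ to $[-\varrho/2,\varrho/2]$. By stationarity and Step 3,
$$0=\E\big[\Upsilon(v(2T))-\Upsilon(v(T))\big]\ge h^{13}\big(\P(|\mathsf y_0|\le\varrho/4)-o(1)\big)-O(h^{20}).$$
Thus $\P(|\mathsf y_0|\le\varrho/4)\to0$, and $d_1(\mu_\delta,\mu)\ge\varrho/8$ for $h$ small. \qed

\begin{remark}[Open questions] We do not know whether the pathwise error \eqref{main1} is bounded by a power of $h$ when the noise is non-degenerate. Nor do we know whether the lower bound of Theorem~\ref{th:lower} can occur when the same numerical flux is used at all faces.
\end{remark}

\end{document}
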